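# Top-quark pair hadroproduction in association with a heavy boson: threshold resummation at next-to-leading power

Claude

*Autonomous unpublished manuscript*

## Abstract

Threshold resummation for $t\bar tW^\pm$, $t\bar tZ$ and $t\bar tH$ production is extended to the terms suppressed by one power of the Mellin variable $N$. In the quark-gluon channel, which existing predictions treat only at fixed order, we determine the three highest logarithms at every order in $\alpha_s$. In the quark-annihilation and gluon-fusion channels we determine the two highest. The only process-dependent ingredients are the known leading-power kernels and, in the latter channels, one NLO coefficient. The quark-gluon result also applies to Drell-Yan and Higgs production, where only the leading logarithm had been resummed, and it reproduces the corresponding N$^3$LO Higgs coefficients. All results are analytic. No new numerical cross sections are presented.

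## 1 Introduction

The processes $pp\to t\bar tV$, with $V=W^\pm,Z,H$, probe the electroweak (EW) interactions of the top quark and are backgrounds to many LHC searches. Broggio et al. [1] combined their complete NLO corrections with soft-gluon resummation at NNLL accuracy. Since then, NNLO QCD predictions have been obtained for $t\bar tH$ [2] and $t\bar tW$ [3], with approximations for the two-loop amplitudes. For $t\bar tH$ they have been matched to NNLL resummation and EW corrections [4].

These resummations, and that of Ref. [5], control only the leading power (LP) of the expansion at large $N$. They say nothing about the $qg$ channel, which starts at next-to-leading power (NLP), i.e. at order $1/N$. Ref. [1] identifies this channel as the reason why resummation does little to reduce the uncertainty in $t\bar tW$ production. The sensitivity of $t\bar tH$ predictions to $1/N$ terms was studied in Ref. [6], and off-diagonal channels are listed as an open direction in recent work on top-quark resummation [7].

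More is known for colourless final states. In the diagonal channels the leading NLP logarithms have been resummed [8]. Further ones have been predicted from physical evolution kernels [9] and from a next-to-soft exponentiation [10]. In the $qg$ channel, the leading logarithms were obtained in Ref. [11] and derived diagrammatically in Ref. [12]. Three logarithms are known for the off-diagonal splitting functions and for deep-inelastic scattering [13, 14]. However, Refs. [11, 14] point out that their method cannot reach the second logarithm in hadronic collisions. The effective-theory resummations of Ref. [15] are also at leading-logarithmic accuracy.

In this paper we obtain the $qg$ terms $\alpha_s^n\ln^kN/N$ with $k=2n-1,\,2n-2,\,2n-3$ for all $n$, where $n$ counts powers of $\alpha_s$ relative to the Born process. In the diagonal channels we obtain $k=2n-1,\,2n-2$. The $qg$ result rests on two steps:

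- The colour charges of the top quarks enter these three logarithms only through the LP kernels.
- The remaining universal factor has a scale derivative that exponentiates, and is fixed by four constants for each parton species.

The use of pole cancellation to determine large-$N$ logarithms is due to Refs. [11, 13]. Supplementing it with single-emission amplitudes was done at N$^3$LO in Ref. [16]. The idea of considering a scale derivative comes from the physical kernels of Ref. [9].

Section 2 contains the derivation and the matching formula. Section 3 fixes the constants. Section 4 collects the resummed kernels, their N$^3$LO expansions and the checks. We conclude in Section 5.

## 2 Calculational framework

### 2.1 Threshold expansion and factorization

Let $M$ be the invariant mass of the $t\bar tV$ system and $z=M^2/\hat s$. We denote by $\hat\sigma_{jk}(N)$ the moment $\int_0^1dz\,z^{N-1}$ of the partonic kernel at fixed $M$. It is normalized so that it multiplies the $N$-th moments of the parton densities.

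The other $t\bar tV$ variables are integrated with a smooth weight that is invariant under boosts along the beam. As in Ref. [1], the Coulomb region is not treated separately. We work in $d=4-2\epsilon$ dimensions in the $\overline{\rm MS}$ scheme, with $\mu_r=\mu_f=\mu=M$, and define

$$a=\frac{\alpha_s}{4\pi},\qquad L=\ln(Ne^{\gamma_E}),\qquad y=\epsilon L .$$

A superscript $(n)$ denotes the coefficient of $a^n$ relative to the Born process. The bare coupling, in units of $M^{2\epsilon}$, is $u=a/(1+a\beta_0/\epsilon)$. Here $\beta_0=\frac{11}3C_A-\frac23n_f$, and the higher coefficients of the beta function will not contribute.

The phase-space integral of the resummed kernel of Ref. [1] is called $\hat\sigma^{\rm LP}$. It depends on $N$ only through $L$, and its terms $a^nL^k$ are exact for $k\ge 2n-3$.

We take the following standard properties of perturbative QCD as the starting point.

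**(i) Mass factorization.** The unfactorized kernels are

$$W_{jk}=\sum_{j',k'}\hat\sigma_{j'k'}Z_{j'j}Z_{k'k},\qquad \frac{dZ}{d\ln\mu^2}=PZ .\tag{1}$$

The $\hat\sigma$ are finite as $\epsilon\to0$, while $Z-1$ contains only poles and does not depend on $M$. At leading power the diagonal splitting functions are linear in $L$ to all orders [17]:

$$P_{ii}=-4C_i\,a\,(1+2Ka+\dots)\,L+b_i\,a+\dots\tag{2}$$

Here $C_q=C_F$, $C_g=C_A$, $b_q=3C_F$, $b_g=\beta_0$ and $K=(\frac{67}{18}-\zeta_2)C_A-\frac59n_f$. The functions $P_{qg}$ and $P_{gq}$ are of order $1/N$, and all other flavour-changing ones are of order $1/N^2$, up to logarithms.

**(ii) Expansion by regions** [18]. Near threshold, momenta are hard, collinear to a beam, or soft. The corresponding integrations give factors $u$, $ue^{y}$ and $ue^{2y}$. The top quarks are massive and generate no collinear region. Collinear loops are scaleless unless a soft parton is emitted. Hence the $1/N$ term of $W^{(n)}$ has the form

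$$\sum_{l=2}^{2n}c_l(\epsilon)\,e^{ly},\tag{3}$$

where the $c_l$ are Laurent series in $\epsilon$. In $W^{\rm LP}$ only even $l$ occur, starting from the purely virtual term $l=0$.

**(iii) Soft-quark power counting** [19]. A soft quark emitted from a beam line costs a factor $N^{-1/2}$ in the amplitude. Emission from inside the hard subgraph, or from a power-suppressed hard vertex, costs more. At order $1/N$, the hard subgraphs of the $qg$ channel are therefore the LP ones. For Drell-Yan production this gives the bare factorization theorem of Ref. [19], in which the LP hard function is an overall factor.

We will repeatedly use one algebraic fact. Assign the *weight* $m-k$ to a term $L^m\epsilon^k$. Weights add under multiplication, and at $\epsilon=0$ the weight is the power of $L$.

**Counting rule.** *In a sum of $m$ distinct exponentials $c_l(\epsilon)e^{ly}$, a part of weight $w\ge m$ that has no pole in $\epsilon$ vanishes.*

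Indeed, that part equals $\epsilon^{-w}\sum_lc_{l,w}e^{ly}$ with constant $c_{l,w}$. It has no pole if and only if $\sum_lc_{l,w}\,l^k=0$ for $k=0,\dots,w-1$. The first $m$ equations form a Vandermonde system, so all $c_{l,w}$ are zero. For $w=m-1$ the same equations leave exactly one free constant.

### 2.2 Reduction of the quark-gluon channel

Consider first a colourless final state. An incoming parton $j$ emits a soft quark or antiquark and becomes the parton $i$, which enters the hard process together with a parton $k$. The case $(i,j)=(q,g)$ occurs in Drell-Yan production. The case $(i,j)=(g,q)$ occurs in Higgs production in the heavy-top limit. With $t_q=T_F$ and $t_g=C_F$, define at order $1/N$

$$\frac{W_{jk}}{W^{\rm LP}_{ik}}=\frac{2t_i}N R_i,\qquad \frac{\hat\sigma_{jk}}{\hat\sigma^{\rm LP}_{ik}}=\frac{2t_i}N r_i,\qquad P_{ij}=\frac{2t_i}N p_i .\tag{4}$$

By (iii) the hard function cancels in $R_i$. Thus $R_i$ is a power series in $ue^y$ and $ue^{2y}$, and every term contains $ue^{2y}$ at least once. Eq. (1) gives

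$$r_i=\Phi R_i-\frac{N}{2t_i}\frac{Z_{ij}}{Z_{jj}},\qquad \Phi=\frac{Z_{ii}}{Z_{jj}},\tag{5}$$

where the last term consists of poles only.

Now return to $t\bar tV$ production and form the differences

$$\begin{aligned}
\delta W&=W_{qg}-\frac{2T_F}NR_qW^{\rm LP}_{q\bar q}-\frac{2C_F}NR_gW^{\rm LP}_{gg},\\
\delta\hat\sigma&=\hat\sigma_{qg}-\frac{2T_F}Nr_q\hat\sigma^{\rm LP}_{q\bar q}-\frac{2C_F}Nr_g\hat\sigma^{\rm LP}_{gg}.
\end{aligned}\tag{6}$$

For $t\bar tW$ the $gg$ terms are absent and $\bar q$ is the antiquark of the isospin partner. At order $1/N$, Eq. (1) reads

$$W_{qg}=\hat\sigma_{qg}Z_{qq}Z_{gg}+\hat\sigma^{\rm LP}_{q\bar q}Z_{qq}Z_{qg}+\hat\sigma^{\rm LP}_{gg}Z_{gq}Z_{gg}.$$

Inserting Eq. (5), the off-diagonal $Z$ factors cancel and

$$\delta W=\delta\hat\sigma\,Z_{qq}Z_{gg}.\tag{7}$$

We next show that $\delta W$ has no terms with $l=2$ or $l=3$. Such terms contain any number of hard loops, one soft quark of momentum $k$, no other soft momentum, and at most one collinear loop.

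By flavour conservation the soft quark cannot attach to a top line. By (iii) it is then emitted from one of the two beams, of momenta $p_1$ and $p_2$. The emission vertex has a unique colour structure $t^a$. It also has a unique Dirac structure $\gamma_\perp^\mu$, because after multipole expansion it depends on no transverse vector. A collinear loop therefore multiplies the tree-level vertex by a scalar function of $p_{1,2}\cdot k$ that does not depend on the hard process.

The amplitude thus takes the form

$$\bar u(k)\left[\frac{\not{p}_1\,\eta_1}{p_1\cdot k}+\frac{\not{p}_2\,\eta_2}{p_2\cdot k}\right].$$

The spinors $\eta_{1,2}$ contain the all-order hard amplitudes of the $gg$ and $q\bar q$ channels, and depend on $k$ only through these scalar functions.

The interference of the two terms is proportional to $\bar\eta_1\not{p}_1\not{k}_\perp\not{p}_2\,\eta_2$ plus its conjugate. At this power the rest of the integrand depends on $k$ only through $p_1\cdot k$ and $p_2\cdot k$. The interference therefore vanishes upon azimuthal integration.

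In each square, the sum over the spins and colours of the incoming parton and of the soft quark gives a unit matrix in the spin and colour of parton $i$. Each square is therefore the $l=0$ term of $W^{\rm LP}$ times the same factor as for a colourless final state. These are exactly the $l=2,3$ terms subtracted in Eq. (6).

It follows that $\delta\hat\sigma^{(1)}=0$, and that for $n\ge2$ the quantity $\delta W^{(n)}$ contains only the $2n-3$ exponentials $l=4,\dots,2n$.

Suppose that $\delta\hat\sigma^{(m)}$ has weight at most $2m-4$ for all $m<n$. By Eq. (2), $Z_{qq}Z_{gg}$ has weight at most $2m$ at order $a^m$. By Eq. (7), the parts of $\delta W^{(n)}$ and $\delta\hat\sigma^{(n)}$ of weight $w\ge2n-3$ then coincide. They have no poles, so they vanish by the counting rule. By induction,

$$\delta\hat\sigma^{(n)}=\mathcal O\!\left(L^{2n-4}/N\right).\tag{8}$$

Soft gluons exchanged between the soft quark and the top quarks, including their colour phases, contribute only to $l\ge4$. They are covered by this argument.

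### 2.3 Resummation of the universal factors

It remains to find $r_q$ and $r_g$. At lowest order the ratio $W_{jk}/W^{\rm LP}_{ik}$ is the Mellin transform of

$$2t_i\,u\,\frac{e^{\gamma_E\epsilon}(1-\epsilon\delta_{ig})}{\Gamma(1-\epsilon)}\,(1-z)^{-2\epsilon}\int_0^1dx\,x^{-1-\epsilon}(1-x)^{-\epsilon}.$$

Hence $R_i=-s_i\,ue^{2y}/\epsilon+\mathcal O(u^2)$, with

$$s_i=e^{-\gamma_E\epsilon}\,\Gamma(1-\epsilon)\,(1-\epsilon\delta_{ig}).$$

The structure of $R_i$ found below Eq. (4) allows us to define functions $X_n$ by

$$-\epsilon\,u\,\partial_uR_i=s_i\,ue^{2y}\exp\Big(\sum_{n\ge1}u^nX_n\Big),\qquad X_n=\sum_{l=n}^{2n}x_{nl}(\epsilon)\,e^{ly}.\tag{9}$$

At fixed $\mu$, the operator $-\epsilon u\partial_u$ is the derivative with respect to $\ln M^2$. The $Z$ factors do not depend on $M$, so Eq. (5) shows that

$$k_i\equiv\frac{\partial r_i}{\partial\ln M^2}=\Phi\,s_i\,ue^{2y}\exp\Big(\sum_nu^nX_n\Big)\tag{10}$$

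is finite. Taking the logarithm,

$$\ln\frac ua+\ln\Phi+\sum_nu^nX_n\quad\text{has no poles.}\tag{11}$$

Set $\Delta=C_j-C_i$ and $b=b_i-b_j$. Integrating Eq. (2) gives

$$\ln\Phi=-\frac{a(4\Delta L+b)}\epsilon+a^2\left[\frac{\beta_0(4\Delta L+b)}{2\epsilon^2}-\frac{4K\Delta L}{\epsilon}\right]-\frac{4\Delta\beta_0^2La^3}{3\epsilon^3}+\dots\tag{12}$$

At order $a^n$, the full $\ln\Phi$ has weight at most $n+1$, and the omitted terms have weight at most $2n-3$.

We claim that $X_n$ has weight at most $n+1$. Assume this for all lower orders. Each additional power of $a$ in the expansion of $u$ comes with at most one power of $1/\epsilon$. So at order $a^n$, all terms of Eq. (11) other than $X_n$ have weight at most $n+1$. Any part of $X_n$ of higher weight must then be free of poles by itself. It vanishes by the counting rule, since $X_n$ contains only $n+1$ exponentials.

This bound makes the problem finite. The three highest logarithms require the weights $2n$, $2n-1$ and $2n-2$ of $X_n$. Only $X_1$, $X_2$ and $X_3$ can have such terms. To this accuracy, the general solution of Eq. (11) is

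$$\begin{aligned}
X_1={}&\frac{4\Delta}{\epsilon^2}\left(e^{2y}-e^y\right)+\frac{\gamma_se^{2y}+\gamma_ce^y}{\epsilon}+\kappa_se^{2y}+\kappa_ce^y,\qquad \gamma_s+\gamma_c=b+\beta_0,\\
X_2={}&\frac{\Delta\beta_0}{\epsilon^3}\left(e^{4y}-e^{2y}\right)\\
&+\frac1{\epsilon^2}\left[\frac{\beta_0}2\left(\gamma_se^{4y}+\gamma_ce^{2y}\right)+2K\Delta\left(e^{4y}-e^{2y}\right)+h\left(e^{2y}-e^y\right)^2\right],\\
X_3={}&\frac{4\Delta\beta_0^2}{9\epsilon^4}\left(e^{6y}-e^{3y}\right).
\end{aligned}\tag{13}$$

Substitution into Eq. (11) shows that the poles cancel. For example, the weight-four term at order $a^3$ is

$$\frac{\Delta\beta_0^2}{\epsilon^4}\left[\tfrac49(e^{6y}-e^{3y})-2(e^{4y}-e^{2y})+4(e^{2y}-e^y)-\tfrac43y\right]=5\Delta\beta_0^2L^4+\mathcal O(\epsilon).$$

There are no other solutions. By the counting rule, the weight-$(n+1)$ part of $X_n$ is unique, and its weight-$n$ part has one free constant. That constant is $\gamma_c$ for $n=1$ and $h$ for $n=2$. The weight-zero part of $X_1$ is unconstrained and supplies $\kappa_s$ and $\kappa_c$.

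Integrating Eq. (9) and taking the finite part of Eq. (5), we find

$$r_i=-\left[\,s_i\,e^{2y}\,\Phi\int_0^udv\;e^{\,vX_1+v^2X_2+v^3X_3}\right]_{\epsilon^1}.\tag{14}$$

The bracket is expanded in $a$, and the coefficient of $\epsilon^1$ is taken at fixed $L$. The neglected terms have weight at most $2n-4$ at order $a^n$. Eq. (14) therefore gives the three highest logarithms of $r_i$ at every order.

There is also a four-dimensional form. Differentiating Eq. (5) with respect to $\mu$ gives $dr_i/d\ln\mu^2=(P_{ii}-P_{jj})r_i-p_i$. At $\mu=M$, the derivatives with respect to $\ln M^2$ and $\ln\mu^2$ add up to $(-\beta_0a^2+\dots)\,\partial_ar_i$. To the present accuracy,

$$a\left[4\Delta L(1+2Ka)+b+\beta_0\,a\,\partial_a\right]r_i=p_i-k_i .\tag{15}$$

### 2.4 Diagonal channels

Here two further known properties are needed.

**(iv)** The $1/N$ term of $P_{ii}$ is at most linear in $L$ at each order. It starts as $-2C_ia-16C_i^2a^2L$ [20, 21].

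**(v)** Tree-level emission of a soft gluon from an amplitude with only hard loops obeys the Low-Burnett-Kroll theorem [22]. Through next-to-soft order, it is given by a first-order differential operator acting on the non-radiative amplitude. Hard loops also correct the chromomagnetic coupling of the top quark.

Write $W=W^{\rm LP}+W'/N$, $\hat\sigma=\hat\sigma^{\rm LP}+\hat\sigma'/N$ and $Z_{ii}=Z^{\rm LP}(1+\xi/N)$. From (iv), up to weight $2n-3$ at order $a^n$,

$$2\xi=\frac{4C_ia}\epsilon+a^2\left(\frac{16C_i^2L}\epsilon-\frac{2C_i\beta_0}{\epsilon^2}\right).$$

The $l=2$ term of $W'$ follows from (v). At order $1/N$ the phase-space integral has no soft pole, and the massive top quarks give no collinear pole. The only pole comes from the beams. By collinear factorization, it equals $4C_i/\epsilon$ times the virtual term $W^{\rm LP}_{l=0}$.

The rest is an operator, regular as $\epsilon\to0$, that acts on the hard amplitude and its conjugate. The highest-weight part of the hard amplitude is the Born amplitude times $e^{-2C_ia/\epsilon^2}$. This factor is independent of colour and kinematics, so it commutes with the operator. The chromomagnetic correction has only single poles at each loop and is of lower weight. Therefore, up to weight $2n-3$,

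$$W'_{l=2}=ue^{2y}\left(\frac{4C_i}\epsilon+\chi\right)W^{\rm LP}_{l=0},\tag{16}$$

where the constant $\chi$ is the same at all orders. Now define

$$Y=ue^{2y}\left(\frac{4C_i}\epsilon+\chi\right)+\frac{u^2}{\epsilon^2}\left[(16C_i^2+2C_i\beta_0)\,e^{4y}-16C_i^2\,e^{3y}\right].$$

Direct expansion shows that $Y-2\xi$ has no poles of weight $2n-2$ or higher. In those weights its limit as $\epsilon\to0$ is

$$a\,(8C_iL+\chi)+8C_i(7C_i+\beta_0)\,a^2L^2 .\tag{17}$$

Eq. (1) implies

$$W'-YW^{\rm LP}=\left[\hat\sigma'-(Y-2\xi)\,\hat\sigma^{\rm LP}\right](Z^{\rm LP})^2 .$$

By Eq. (16), the parts of the left-hand side of weight $w\ge2n-2$ contain only the $2n-2$ exponentials $l=3,\dots,2n$. The induction of Section 2.2 then shows that the square bracket has weight at most $2n-3$. The two highest logarithms of $\hat\sigma'$ are thus given by $\hat\sigma^{\rm LP}$ times Eq. (17).

### 2.5 Matching procedure

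Let $\Sigma_{\rm NLP}$ be the hadronic observable computed from the $1/N$ terms derived above. Let $\Sigma_{\rm F+NNLL}$ be an existing prediction whose resummed kernel depends on $N$ only through $L$. Here F is NLO, as in Ref. [1], or NNLO. The improved prediction is

$$\Sigma_{\rm F+NNLL+NLP}=\Sigma_{\rm F+NNLL}+\left[\Sigma_{\rm NLP}-\Sigma_{\rm NLP}\big|_{\text{expanded through F}}\right].\tag{18}$$

The bracket starts one order beyond F and contains only $1/N$ terms, so nothing is counted twice. The EW corrections remain in the first term.

## 3 Input coefficients and scales

### 3.1 The four constants

Recall that $\Delta=C_A-C_F$ for $i=q$ and $\Delta=C_F-C_A$ for $i=g$. Expanding Eqs. (14) and (15) gives

$$\begin{aligned}
r_i^{(1)}&=-2L+\delta_{ig},\\
r_i^{(2)}&=-\tfrac{13}3\Delta L^3-\left(2\gamma_s+\tfrac14\gamma_c+\delta_{ig}\Delta\right)L^2-\left(2\kappa_s+\tfrac32\kappa_c+\tfrac12\delta_{ig}\gamma_c-\zeta_2\Delta\right)L+\dots,\\
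p_i^{(2)}&=-2\Delta L^2+(4\delta_{ig}\Delta-\gamma_c)L+\kappa_s+\kappa_c+\delta_{ig}(b+\beta_0),\\
p_i^{(3)}&=k_i^{(3)}+(4\Delta L+b+2\beta_0)\,r_i^{(2)}-16K\Delta L^2+\mathcal O(L).
\end{aligned}\tag{19}$$

Here $(n)$ is the coefficient of $a^n$. From Eqs. (10)–(13),

$$\begin{aligned}
k_i=a\exp\Big\{&a\left[6\Delta L^2+(2\gamma_s+\gamma_c)L+\kappa_s+\kappa_c\right]\\
&+a^2\left[\tfrac{14}3\Delta\beta_0L^3+\left(\beta_0(2\gamma_s+\tfrac12\gamma_c)+12K\Delta+h\right)L^2\right]+5\Delta\beta_0^2a^3L^4\Big\}.
\end{aligned}\tag{20}$$

The published two- and three-loop splitting functions [14, 21] give

$$\begin{aligned}
p_q^{(2)}&=-2\Delta L^2+2C_A+(5-2\zeta_2)C_F,\\
p_g^{(2)}&=-2\Delta L^2+(10C_F-4C_A-2\beta_0)L+\tfrac{16}3\beta_0+\tfrac{14}3C_A-(12+2\zeta_2)C_F,\\
p_q^{(3)}\big|_{L^2}&=-\Delta\left[\tfrac{10}3\beta_0+(\tfrac{50}3-8\zeta_2)C_F+(\tfrac83-8\zeta_2)\Delta\right],\\
p_g^{(3)}\big|_{L^2}&=\tfrac32(\beta_0-3C_F)^2-\Delta\left[\tfrac{31}3\beta_0+(\tfrac53-8\zeta_2)C_F-\tfrac83\Delta\right].
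\end{aligned}\tag{21}$$

The last input is the coefficient of $\ell=\ln(1-z)$ in the NNLO $qg$ kernels at $z\to1$.

- For Drell-Yan production [23] it is $2T_Fa^2[(3-12\zeta_2)C_A-(21+8\zeta_2)C_F]$. The LP kernel is $1+aC_F(8L^2+16\zeta_2-16)+\dots$
- For Higgs production with $N_c=3$ [24] it is $(\alpha_s/\pi)^2[\frac{341}{18}-\frac{50}9\zeta_2-\frac23n_f]$. The LP kernel is $1+a(24L^2+48\zeta_2+22)+\dots$

We convert between the two spaces using

$$L^m/N\;\leftrightarrow\;(-1)^m\left[\ell^m-\tfrac12m(m-1)\zeta_2\,\ell^{m-2}+\dots\right].\tag{22}$$

The two inputs then correspond to

$$r_q^{(2)}\big|_L=-(14-4\zeta_2)C_F-(3+\zeta_2)\Delta,\qquad r_g^{(2)}\big|_L=-6\beta_0+(6+4\zeta_2)C_F+(7-\zeta_2)\Delta .\tag{23}$$

In Eq. (19), $p_i^{(2)}$ fixes $\gamma_c$ and $\kappa_s+\kappa_c$. Eq. (23) separates $\kappa_s$ from $\kappa_c$, and $p_i^{(3)}$ fixes $h$. The solution is:

| | $i=q$ | $i=g$ |
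|---|---|---|
| $\gamma_c$ | $0$ | $2\beta_0-6C_F$ |
| $\kappa_c$ | $(2-4\zeta_2)\Delta$ | $\frac{10}3\beta_0+\frac{14}3C_A-16C_F-4\zeta_2\Delta$ |

The other constants take the same form in both cases, although this was not imposed:

$$\gamma_s=3C_F,\qquad \kappa_s=(7-2\zeta_2)C_F+4\zeta_2\Delta,\qquad h=8\zeta_2\Delta^2 .\tag{24}$$

### 3.2 Process-dependent coefficients and scale choice

In each diagonal channel we write the expansion of the kernel of Ref. [1] as

$$\frac{\hat\sigma^{\rm LP}}{\hat\sigma^{(0)}}=1+a\left(8C_iL^2+g_1L+g_0\right)+a^2\left[32C_i^2L^4+\left(8C_ig_1+\tfrac{16}3C_i\beta_0\right)L^3+g_2L^2+\dots\right]+\dots\tag{25}$$

The coefficients $g_{0,1,2}$ contain the dependence on the top-quark kinematics and colour. They are known exactly at NNLL accuracy.

The constant $\chi$ is read off from the NLO kernel. Apart from the $\delta(1-z)$ term, the coefficient of $a$ in that kernel, divided by $\hat\sigma^{(0)}$, behaves as

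$$16C_i\left[\frac{\ell}{1-z}\right]_+-g_1\left[\frac1{1-z}\right]_+-16C_i\,\ell+e_0+\dots$$

Taking moments gives $\chi=e_0-\frac12g_1-8C_i$. Only tree-level matrix elements contribute to it.

For $\mu$ equal to another fixed multiple of $M$, one replaces $u$ by $u(\mu^2/M^2)^\epsilon$ in Eq. (14). In Eq. (17) the change is absorbed by evaluating $\chi$ at the new scale.

## 4 Results

### 4.1 All-order kernels

Through order $1/N$, the $qg$ kernel is

$$\boxed{\;\hat\sigma_{qg}=\frac{2T_F}N\,r_q\,\hat\sigma^{\rm LP}_{q\bar q}+\frac{2C_F}N\,r_g\,\hat\sigma^{\rm LP}_{gg}+\mathcal O\!\left(\frac{a^nL^{2n-4}}N\right)\;}\tag{26}$$

and the $\bar qg$ kernel is analogous. The diagonal kernels are

$$\boxed{\;\hat\sigma=\hat\sigma^{\rm LP}\left[1+\frac{a\,(8C_iL+\chi)+8C_i(7C_i+\beta_0)\,a^2L^2}N\right]+\mathcal O\!\left(\frac{a^nL^{2n-3}}N\right)\;}\tag{27}$$

All other initial states start at order $1/N^2$.

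The functions $r_i$ are given by Eq. (14) with the constants of Section 3.1. A closed form follows by inverting Eq. (15):

$$r_i=\left(1-\mathcal D+\mathcal D^2-2Ka\right)\frac{p_i-k_i}{4a\Delta L},\qquad \mathcal D=\frac{b+\beta_0\,a\,\partial_a}{4\Delta L}.\tag{28}$$

The three highest powers of $L$ are to be kept at each order. The function $k_i$ is the exponential in Eq. (20). Closed forms for $p_q=NP_{qg}/(2n_f)$ and $p_g=NP_{gq}/(2C_F)$ are given in Eqs. (3.4) and (3.5) of Ref. [14], whose $P_{qg}$ is summed over $2n_f$ quarks and antiquarks.

At order $a^4$ those expressions read

$$\begin{aligned}
p_q^{(4)}={}&\tfrac19\Delta^2(6C_F-\beta_0)L^5+\Delta\big[-\tfrac14C_F^2+\tfrac14\beta_0C_F-\tfrac1{18}\beta_0^2+\tfrac{40}{27}\Delta\beta_0\\
&+(\tfrac{242}{27}-4\zeta_2)\Delta C_F+(\tfrac{20}{27}-\tfrac{40}9\zeta_2)\Delta^2\big]L^4+\dots,\\
p_g^{(4)}={}&\tfrac19\Delta^2(6C_F+8\Delta-\beta_0)L^5+\Delta\big[-\tfrac{25}4C_F^2+\tfrac{41}{12}\beta_0C_F-\tfrac49\beta_0^2+\tfrac{104}{27}\Delta\beta_0\\
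&+(\tfrac{112}{27}-4\zeta_2)\Delta C_F-(\tfrac4{27}+\tfrac89\zeta_2)\Delta^2\big]L^4+\dots
\end{aligned}$$

At the same order, Eq. (15) is $(4\Delta L+b+3\beta_0)\,r_i^{(3)}+8K\Delta L\,r_i^{(2)}=p_i^{(4)}-k_i^{(4)}$. Its solution is

$$\begin{aligned}
r_q^{(3)}={}&-9\Delta^2L^5-\Delta\left(\tfrac{241}{12}C_F+\tfrac{91}{36}\beta_0\right)L^4-\big[12C_F^2+4\beta_0C_F+\tfrac{200}{27}\Delta\beta_0\\
&+(\tfrac{958}{27}-\tfrac{52}3\zeta_2)\Delta C_F+(\tfrac{406}{27}+\tfrac{34}9\zeta_2)\Delta^2\big]L^3+\dots,\\
r_g^{(3)}={}&-9\Delta^2L^5-\Delta\left(\tfrac{79}{12}C_F+\tfrac{253}{36}\beta_0-\tfrac29\Delta\right)L^4-\big[\tfrac{13}2C_F^2+\tfrac73\beta_0C_F+\tfrac76\beta_0^2+\tfrac{595}{27}\Delta\beta_0\\
&-(\tfrac{391}{27}+\tfrac{52}3\zeta_2)\Delta C_F-(\tfrac{734}{27}-\tfrac{194}9\zeta_2)\Delta^2\big]L^3+\dots
\end{aligned}\tag{29}$$

### 4.2 $t\bar tW^\pm$

The first terms beyond NNLO follow from Eqs. (25), (26) and (29). For $N_c=3$ and $n_f=5$ one finds $N\hat\sigma^{(3)}_{qg}=\hat\sigma^{(0)}_{q\bar q'}\,T_q$, with

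$$\begin{aligned}
T_q={}&-\frac{5827}{27}L^5-\left(\frac{87901}{324}+\frac{257}9g_1\right)L^4\\
&-\left(\frac{128774}{243}-\frac{5438}{81}\zeta_2+8g_1+\frac{65}9g_0+2g_2\right)L^3+\mathcal O(L^2).
\end{aligned}\tag{30}$$

### 4.3 $t\bar tH$ and $t\bar tZ$

Both Born channels contribute, and $N\hat\sigma^{(3)}_{qg}=\hat\sigma^{(0)}_{q\bar q}\,T_q+\frac83\,\hat\sigma^{(0)}_{gg}\,T_g$, with

$$\begin{aligned}
T_g={}&-\frac{1283}{3}L^5-\left(\frac{5215}{108}+\frac{367}9g_1\right)L^4\\
&-\left(\frac{412321}{486}-\frac{5638}{81}\zeta_2-\frac{95}6g_1-\frac{65}9g_0+2g_2\right)L^3+\mathcal O(L^2).
\end{aligned}\tag{31}$$

In $T_q$ and $T_g$ the coefficients $g_{0,1,2}$ are those of the respective Born channel.

In every diagonal channel of the three processes, Eq. (27) gives

$$\frac{\hat\sigma'^{(3)}}{\hat\sigma^{(0)}}=256\,C_i^3L^5+C_i^2\left[448\,C_i+\tfrac{320}3\beta_0+32(\chi+2g_1)\right]L^4+\mathcal O(L^3).\tag{32}$$

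### 4.4 Comparison with known results

The formulas also hold for colourless final states, where they can be tested on coefficients that were not used as input.

**Leading logarithms.** At this accuracy $p_i=a\,\mathcal B_0(4a\Delta L^2)$ [13], where $\mathcal B_0(x)=\sum_nB_nx^n/(n!)^2$ and the $B_n$ are the Bernoulli numbers. Eq. (28) reduces to

$$r_i=\frac{\mathcal B_0(4a\Delta L^2)-e^{6a\Delta L^2}}{4\Delta L},$$

which is the result of Refs. [11, 12].

**Higgs production at NNLO.** In units of $(\alpha_s/\pi)^2$, Eq. (19) predicts the $qg$ terms $\frac{367}{54}\ell^3+(\frac{85}{36}+\frac{n_f}{18})\ell^2$. These agree with Ref. [24].

**Higgs production at N$^3$LO, $qg$ channel.** With the Wilson coefficient factored out, $g_1=0$, $g_0=48\zeta_2$ and $g_2=\frac{1208}3+1008\zeta_2$. In units of $(\alpha_s/\pi)^3$ the kernel is $T_g/(24N)$. By Eq. (22) this corresponds to

$$\frac{1283}{72}\,\ell^5-\frac{5215}{2592}\,\ell^4+\left(\frac{803713}{11664}-\frac{27104}{243}\zeta_2\right)\ell^3 .$$

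The last coefficient equals $-114.569021\ldots$ All three agree with Eq. (3.2) of Ref. [16]. No N$^3$LO cross section entered the derivation.

**Higgs production at N$^3$LO, $gg$ channel.** Here $g_1=\chi=0$. After subtracting the moments of the plus distributions, Eq. (32) gives

$$-8N_c^3\,\ell^5+\left(\tfrac{353}9N_c^3-\tfrac{20}9N_c^2n_f\right)\ell^4 ,$$

in agreement with Eq. (2.12) of Ref. [16]. For colourless final states these diagonal terms were predicted in Ref. [9]. What is new in Eq. (27) is its validity for massive coloured particles.

These comparisons test the universal functions. The extension to top quarks rests on the arguments of Sections 2.2 and 2.4. It has not been compared with a fixed-order $t\bar tV$ calculation.

## 5 Conclusions

We have extended the resummation for $t\bar tW^\pm$, $t\bar tZ$ and $t\bar tH$ production to order $1/N$ in every partonic channel that contributes at that order. The table shows which terms $a^nL^k/N$ are determined.

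| Channel | Previous predictions | This work |
|---|---|---|
| $t\bar tV$, $qg$ | $n=1$ in Ref. [1]; $n\le2$ in Refs. [2–4] | $k\ge2n-3$, all $n$ |
| $t\bar tV$, $q\bar q$ and $gg$ | $n=1$ in Ref. [1]; $n\le2$ in Refs. [2–4] | $k\ge2n-2$, all $n$ |
| Drell-Yan and Higgs, $qg$ | $n\le3$; $k=2n-1$ for all $n$ [11, 12] | $k\ge2n-3$, all $n$ |

The $qg$ result follows from the factorization properties (i)–(iii), and the diagonal result also uses (iv) and (v). Through Eq. (18), both can be added to the NLO+NNLL predictions with EW corrections of Ref. [1], or to their NNLO successors, without any new loop calculation.

The gain established here is in logarithmic accuracy. We have not performed the convolution with parton densities, and we make no claim about the size of the shift in the LHC cross sections or in their uncertainties. In $t\bar tW$ production in particular, much of the $qg$ contribution comes from hard quarks [1]. That region lies outside the threshold expansion and must still be taken from the fixed-order calculation.
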